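\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\alg{\hat{\mathcal{A}}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\dsft{d_{\operatorname{SFT}}}
\def\dstr{d_{\operatorname{str}}}
\def\Id{\operatorname{Id}}

\begin{document}

\title[Legendrian rational SFT by cutting an edge]{Legendrian Rational Symplectic Field Theory by cutting an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng attached a curved dg-algebra to a Legendrian knot in standard contact
three-space and showed that it is invariant under a restricted class of
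Legendrian isotopies. We give short proofs, over the integers, of the
curvature identity and of invariance, and we remove the restriction. The
main tool is a matrix equation at each crossing, proved by cutting a disk
along one edge.
\end{abstract}

\maketitle

\section{Introduction}

The contact homology of a Legendrian knot $\Lambda\subset\R^3$, in
Chekanov's combinatorial form \cite{Ch}, counts immersed polygons in the
$xy$ projection of $\Lambda$ that have a single positive corner.
Symplectic Field Theory \cite{EGH} suggests allowing any number of positive
corners, but the resulting derivation $\dsft$ does not square to zero.
Following a proposal of Cieliebak, Latschev, and Mohnke \cite{CL}, Ng
\cite{Ng10} added a correction $\dstr$ from string topology and obtained
the \textit{LSFT algebra} $(\alg,d=\dsft+\dstr)$. The purpose of this paper
is to give a simple proof of his two main theorems, in the following form.

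\begin{theorem}[see Theorem~\ref{thm:d2}]\label{thm:main1}
There is an element $F\in\alg$ with $dF=0$ and $d^2x=Fx-xF$ for all
$x\in\alg$.
\end{theorem}

\begin{theorem}[see Theorem~\ref{thm:inv}]\label{thm:main2}
Up to basis change, gauge change, and stabilization, $(\alg,d)$ is
invariant under all Legendrian isotopies.
\end{theorem}

The algebra, its signs over $\Z$, and the notion of equivalence are those
of \cite{Ng10}, from which we take definitions but no results.
Theorem~\ref{thm:main2} is proved there for ``restricted'' isotopies, in
which each Reidemeister II move leaves an outermost loop of the diagram
untouched, and it is conjectured there that the restriction is unnecessary.

The original proof of Theorem~\ref{thm:main1} develops a bracket and a
string operation on broken closed strings. It then establishes a Jacobi
identity, a compatibility formula that requires matching nine pairs of
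exceptional configurations with signs, and a master equation. We use none
of these. At a vertex of valence $n$ in the diagram, we collect the corner
labels and the counts of disks into one matrix $U$, with a variable $u$
recording angles, and show that
\[
DU+U^2=u^n-\Phi .
\]
Here $D$ is a twisted form of $d$ and $\Phi$ is a diagonal matrix. The
positive powers of $u$ restate the definition of $d$. The negative powers
come from one double count, which involves no signs. Applying $D$ to the
equation gives Theorem~\ref{thm:main1}.

The positive part of the same equation holds at a triple point, and this
proves invariance under Reidemeister III. For Reidemeister II we use a
single successive approximation, in place of the double induction and the
reordering of infinite compositions in \cite[\S4.2]{Ng10}. It corrects the
curvature along with the differential, which is why no restriction is
needed.

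Later work has extended Ng's construction to links \cite{Ng23}, to annuli
\cite{Du}, and to bordered fronts \cite{Wl}. The first two of these retain
the bracket and the string operation; invariance is proved in \cite{Ng23}
for a commutative version through the binary operation, and in \cite{Du}
for resolutions of fronts. We know of no earlier proof of
Theorem~\ref{thm:main2} without the restriction.

Several of our ingredients have precedents. With the disk counts omitted,
the matrix equation has the shape of the internal differential at a
$1$-handle \cite{EN} or at a vertex of a Legendrian graph \cite{AB}. The
double count is Chekanov's argument of cutting a disk along the knot,
performed one edge at a time as in Tutte's recursion for planar maps
\cite{Tu}. The substitution for Reidemeister III, and the cutting along
necks and the contracting homotopy for Reidemeister II, come from
\cite{Ch,Ng10}; our use of half-polygons resembles \cite{Si}. Splitting off
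a contractible part by successive approximation is a standard device; see
for instance \cite{DWZ}.

Section~\ref{sec:lsft} gives the definitions and precise statements.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:matrix} and
Theorem~\ref{thm:main2} in Section~\ref{sec:inv}.

\section{The SFT Invariant}\label{sec:lsft}

Here we recall the construction of \cite[\S\S2.2--2.3]{Ng10}, in notation
suited to our proof.

\subsection{Algebraic setup}

Consider the free $\Z$-algebra on finitely many pairs $q_j,p_j$ and an
invertible generator $t$, graded so that $|q_j|+|p_j|=-1$ and $|t|$ is
even. Write $q_j^*=p_j$ and $p_j^*=q_j$. Let $\F^k$ be spanned by the words
with at least $k$ letters $p$, and let $\alg$ be the completion for this
filtration. Homomorphisms and derivations preserve the filtration, and
commutators are graded.

\begin{definition}
An \textit{LSFT algebra} is such an $\alg$ with a derivation $d$ of degree
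$-1$ and a \textit{curvature} $F\in\F^1$ of degree $-2$, such that
$dt\in\F^1$, $d^2=[F,\cdot\,]$, and $dF=0$.
\end{definition}

A graded automorphism is \textit{elementary} if it fixes $t$ and multiplies
each $q_j$ and $p_j$ by a sign and by powers of $t$ on either side, or if
it changes only one generator, in one of the following ways:
\begin{itemize}
\item $q_j\mapsto q_j+v+v'$, where $v$ does not involve $q_j$ and $v'\in\F^1$;
\item $p_j\mapsto p_j+v+v'$, where $v$ does not involve $p_j$ and $v'\in\F^2$;
\item $t\mapsto t+v'$, where $v'\in\F^1$.
\end{itemize}

\begin{definition}
\textit{Equivalence} of LSFT algebras is generated by three operations.
\begin{enumerate}
\item A \textit{basis change} conjugates $d$ by a finite product of
elementary automorphisms.
\item A \textit{gauge change} by $\alpha\in\F^1$, of degree $-1$, replaces
$d$ and $F$ by $d_\alpha=d+[\alpha,\cdot\,]$ and
$F_\alpha=F+d\alpha+\alpha^2$.
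\item A \textit{stabilization} adjoins pairs $q_a,p_a$ and $q_b,p_b$ with
\[
dq_a=q_b,\qquad dq_b=[F,q_a],\qquad dp_b=p_a,\qquad dp_a=[F,p_b].
\]
\end{enumerate}
\end{definition}

\subsection{Combinatorial description of the invariant}

Let $\Lambda$ be an oriented Legendrian knot in $(\R^3,\ker(dz-y\,dx))$
with generic $xy$ projection, and choose points $\ast,\bullet\in\Lambda$
away from the crossings. We regard the projection as a connected plane
graph $\Gamma$ whose vertices are the crossings and $\ast$. At a vertex of
valence $n$, number the half-edges counterclockwise by $\Z/n$. Put
$\sigma_i=1$ if $\Lambda$ points away from the vertex along the half-edge
$i$, and $\sigma_i=-1$ otherwise.

Each crossing gives a pair of generators $q,p$. A quadrant is labeled $p$
if a path turning left around it jumps from the lower strand to the upper
one, and $q$ if it jumps down. For $s=p$ or $q$, the jump goes from a point
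$s^-\in\Lambda$ to a point $s^+\in\Lambda$. The two quadrants to the left
of the oriented lower strand have \textit{orientation sign} $+1$, and the
other two have sign $-1$. See Figure~\ref{fig:crossing}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw[thick] (-1,1)--(1,-1);
\draw[thick] (-1,-1)--(-.13,-.13);
\draw[thick,->] (.13,.13)--(1,1);
\node at (0,.65) {$q$}; \node at (-.7,0) {$p$};
\node at (0,-.7) {$-q$}; \node at (.75,0) {$-p$};
\end{tikzpicture}
\caption{Labels and orientation signs.}
\label{fig:crossing}
\end{figure}

Let $\theta\colon\Lambda\setminus\{\ast\}\to\R$ be a continuous choice of
the angle of the oriented tangent to the projection, measured in
half-turns. Set $|s|=\lfloor\theta(s^+)-\theta(s^-)\rfloor$, and let
$|t|$ be the jump of $\theta$ at $\ast$, which is $-2$ times the rotation
number. This defines $\alg$.

A \textit{disk} is a closed $2$-disk $P$ assembled from finitely many
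copies of the bounded faces of $\Gamma$, by gluing pairs of sides that lie
over the same edge and on opposite sides of it, such that $P\to\R^2$ is a
local homeomorphism on the interior. Disks are taken up to isomorphism, and
their boundaries are oriented counterclockwise. The \textit{angle} at a
boundary vertex is the number of face corners that meet there. If it is
$l$, then the boundary arrives along some half-edge $i$ and departs along
$i-l$. The \textit{weight} of a boundary vertex is
\[
\begin{cases}
\pm s & \text{for angle $1$ at a crossing (a \textit{corner}), as in
Figure~\ref{fig:crossing}},\\
1 & \text{for angle $2$ at a crossing},\\
t^{\pm1} & \text{for angle $1$ at $\ast$, passed along or against the
orientation},\\
0 & \text{otherwise}.
\end{cases}
\]
A \textit{polygon} is a disk with no vertex of weight $0$. Polygons are the
same thing as immersed disks with boundary on $\Gamma$ and convex corners,
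since these are tiled by the preimages of the faces. If a boundary vertex
$v$ of a disk $P$ is marked, then $w(P,v)$ denotes the product of the
weights of the other boundary vertices, read counterclockwise from $v$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A nonzero weight $x$, with arrival along $i$ and departure along $j$,
satisfies $(-1)^{|x|}=-\sigma_i\sigma_j$. The product of all the weights of
a polygon has degree $-2$.
\item The area of a disk is the sum of the jumps of $z$ along its boundary.
In particular, every polygon has a $p$ corner. For each $k$, only finitely
many disks have at most $k$ vertices of weight $0$ or $\pm p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a corner $s$ the boundary turns left through $\beta\in(0,1)$ half-turns.
Modulo $2$, the jump of $\theta$ is $\beta$ if $\sigma_i=-\sigma_j$ and
$\beta+1$ otherwise. This gives the parity, and shows that the jump equals
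$|s|+\beta$. Around a polygon, the jumps of $\theta$ and its continuous
change add up to $0$, while the $\beta$'s and the continuous change add up
to $2$. This proves (1). The area formula is Stokes' Theorem, as $dz=y\,dx$
on $\Lambda$. A bound on the number of upward jumps therefore bounds the
area, and hence the number of faces.
\end{proof}

\begin{definition}
The derivation $\dsft$ is given by $\dsft t=0$ and
\[
\dsft s=\kappa(s)\sum_{(P,v)}\sigma(v)\,\epsilon(v)\,w(P,v),
\qquad \kappa(q_j)=1,\quad\kappa(p_j)=-1 .
\]
The sum is over polygons with a marked corner $v$ labeled $s^*$. Here
$\epsilon(v)$ is the orientation sign, and $\sigma(v)=\sigma_i$ for the
half-edge $i$ along which the boundary departs from $v$.
\end{definition}

For a point $\xi\in\Lambda$ over a crossing, put $m(\xi)=pq$ if $\xi$ is on
the lower strand and $m(\xi)=-qp$ if it is on the upper one. Assign to each
edge $e$ an element $\omega_e\in\F^1$ of degree $-1$ as follows: it is $0$
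on the edge containing $\bullet$, and it increases by $m(\xi)$ when we pass
through $\xi$ along the orientation. No condition is imposed at $\ast$.

\begin{definition}
The derivation $\dstr$ is given on generators by
\begin{equation}\label{eq:dstr}
\dstr s=\omega_e\,s-(-1)^{|s|}s\,\omega_{e'} ,
\end{equation}
where $e,e'$ are the edges of arrival and departure at a corner labeled
$s$, or the edges before and after $\ast$ if $s=t$.
\end{definition}

The two corners labeled $s$ give the same answer. Indeed, if the first
arrives along $i$, then by Lemma~\ref{lem:basic}(1), passing to the second
changes the two terms of \eqref{eq:dstr} by $-\sigma_i\,m(s^-)s$ and
$-\sigma_i\,s\,m(s^+)$, whose sum is zero.

\begin{remark}
In \cite{Ng10}, $\omega_e$ appears as $\delta(\gamma)$ for the path
$\gamma$ from $\bullet$ to $e$ that avoids $\ast$, and $\dstr s$ is written
using the capping paths from $\bullet$ to $s^-$ and from $s^+$ back to
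$\bullet$. When these make a left turn, the formula there is
\eqref{eq:dstr}. When they make a right turn, arriving along $i$, the
second path starts on the edge opposite to $e'$. Expressing $\omega_{e'}$
through that edge produces the extra term
$\sigma_i\,s\,m(s^+)=\sigma_i\kappa(s)\,ss^*s$, which is the term
$\eta(s)ss^*s$ of \cite{Ng10}. So the definitions agree.
\end{remark}

For an edge $e$, let $F_e$ be the sum, over polygons with a marked boundary
edge lying over $e$, of the product of all the weights, read from that edge.
By Lemma~\ref{lem:basic}, all of these sums converge, $F_e\in\F^1$ has
degree $-2$, and $d=\dsft+\dstr$ is a filtered derivation of degree $-1$
with $dt\in\F^1$.

\begin{example}
Take the one-crossing unknot, with $\bullet$ on the clockwise lobe and
$\ast$ on the other. On the edges before and after $\ast$, the elements
$\omega_e$ are $-qp$ and $-pq$. Thus $dp=0$, $dq=1+t-qpq$, and
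$dt=-qpt+tpq$. On the edge containing $\bullet$ we have $F_e=-p$, and
$d^2q=qp-pq=[-p,q]$.
\end{example}

\begin{theorem}\label{thm:d2}
$(\alg,d)$ is an LSFT algebra. Its curvature is $F=F_e$, where $e$ is the
edge containing $\bullet$.
\end{theorem}

\begin{theorem}\label{thm:inv}
Legendrian isotopic knots, with any choices of $\ast$ and $\bullet$, have
equivalent LSFT algebras.
\end{theorem}

\section{Matrix Interpretation of the LSFT Algebra}\label{sec:matrix}

\subsection{The matrices at a vertex}

If $x\in\alg$ is regarded as running from an edge $e$ to an edge $e'$, set
\[
\nabla x=dx-\omega_e\,x+(-1)^{|x|}x\,\omega_{e'} .
\]
This obeys the graded Leibniz rule for composable elements. By
\eqref{eq:dstr}, we have $\nabla s=\dsft s$ at a corner and
$\nabla t^{\pm1}=0$ at $\ast$. For a straight passage through $\xi$,
arriving along $i$, we have
$\nabla 1=\omega_{e'}-\omega_e=-\sigma_i\,m(\xi)$.

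Fix a vertex of valence $n$. We use $n\times n$ matrices over $\alg$, whose
$(i,j)$ entry runs from the edge of $i$ to the edge of $j$. Call $X$
\textit{even} if $(-1)^{|X_{ij}|}=\sigma_i\sigma_j$ for all $i,j$, and
\textit{odd} if $(-1)^{|X_{ij}|}=-\sigma_i\sigma_j$. Define
\[
(DX)_{ij}=\sigma_i\nabla X_{ij}.
\]
Then $D(XY)=(DX)Y\pm X(DY)$, with the minus sign when $X$ is odd.

Likewise, if a path arrives at its first vertex along $i$ and $x$ is the
product of its weights, we write $Dx=\sigma_i\nabla x$. Suppose that its
successive weights are $x_1,\dots,x_k$, with arrivals along
$i_1,\dots,i_k$. The two ends of an edge have opposite signs $\sigma$, so
$(-1)^{|x_r|}=\sigma_{i_r}\sigma_{i_{r+1}}$ by Lemma~\ref{lem:basic}(1).
Along a path, the Leibniz rule therefore has no signs:
\begin{equation}\label{eq:leibniz}
D(x_1\cdots x_k)=\sum_r x_1\cdots(Dx_r)\cdots x_k .
\end{equation}

For $l\geq1$, let $V_l$ be the matrix whose $(i,i-l)$ entry is the weight
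of angle $l$ with arrival along $i$. Let $W_l$ be the matrix whose
$(i,i+l)$ entry is $\sum w(P,v)$, summed over all disks whose marked vertex
$v$ has angle $l$ and departure along $i$. All other entries are $0$. We
stress that the angle at $v$ may be arbitrarily large. With $u$ an even
central variable, put
\[
V=\sum_{l\geq1}V_l\,u^l,\qquad W=\sum_{l\geq1}W_l\,u^{-l},\qquad U=V-W .
\]
These matrices are odd, and $V$ is a polynomial of degree $n/2$. Subscripts
$+$, $0$, $-$ will denote the parts of positive, zero, and negative degree
in $u$.

\begin{proposition}\label{prop:plus}
$DV+V^2-(VW+WV)_+=u^n$.
\end{proposition}

\begin{proof}
At $\ast$ this says that $\nabla t^{\pm1}=0$ and $tt^{-1}=t^{-1}t=1$. At a
crossing, the coefficients of $u^4,u^3,u^2,u$ are
\begin{gather}
V_2^2=1,\qquad V_1V_2+V_2V_1=0,\notag\\
DV_2=-V_1^2,\qquad DV_1=W_1V_2+V_2W_1.\label{eq:local}
\end{gather}
The first is clear, and the second says that opposite quadrants have
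opposite weights. In the third, both $(i,i-2)$ entries are $-m(\xi)$, where
$\xi$ lies on the strand of $i$; see Figure~\ref{fig:crossing}.

For the fourth, let $(V_1)_{i,i-1}=\epsilon s$. The two quadrants labeled
$s^*$ have departures along $i$ and $i-2$. The first has orientation sign
$\kappa(s)\epsilon$, since $i$ is on the upper strand exactly when $s$ is a
$q$. For the second, both $\sigma(v)$ and $\epsilon(v)$ are reversed. Hence
$\dsft s=\sigma_i\epsilon\bigl((W_1)_{i,i+1}+(W_1)_{i-2,i-1}\bigr)$, as
required.
\end{proof}

\subsection{Cutting an edge}

\begin{proposition}\label{prop:minus}
$DW=W^2-(VW+WV)_-$.
\end{proposition}

\begin{proof}
Suppose that a matrix $X=\sum_{l\geq1}X_lu^l$ is given at every vertex of
$\Gamma$. Define $W[X]$ in the same way as $W$, except that we also sum
over a choice of unmarked boundary vertex, whose weight $(V_l)_{i,i-l}$ is
replaced by $(X_l)_{i,i-l}$. A boundary that departs from the marked vertex
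along $i$ reaches the next vertex along a half-edge of sign $-\sigma_i$. So
\eqref{eq:leibniz} and Proposition~\ref{prop:plus} give
\begin{equation}\label{eq:DW}
DW=-W[DV]=W[V^2]-W[u^n]-W[(VW+WV)_+],
\end{equation}
where $n$ is the valence of the vertex at which the replacement is made.

A \textit{slit disk} is defined like a disk, except that one pair of sides
is glued along only half of its length, from a vertex $v$ to the midpoint.
The midpoint, which we call the \textit{tip}, is then on the boundary; it
does not count as a vertex. Define $S$ in the same way as $W$, using marked
slit disks. We compute $S$ in two ways. All sums involved are finite modulo
each $\F^k$, by Lemma~\ref{lem:basic}(2).

\smallskip
\noindent\textit{Complete the gluing.} The boundary vertices just before
and after the tip are distinct, since otherwise the boundary would be one
segment traversed back and forth, and would enclose no area. Let their
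angles be $k$ and $l$. Completing the gluing gives a disk in which they have
merged into a vertex of angle $k+l$. Conversely, writing the angle at a
boundary vertex of a disk as $k+l$, with $k,l\geq1$, singles out an interior
half-edge there, which we may slit open.

If neither of the two vertices is marked, then together they contribute
$V_kV_l$ to the word. If one is marked, then the weight of the other is the
first or last factor of the word, and we obtain $V_lW_{k+l}$ or
$W_{k+l}V_k$. Thus
\begin{equation}\label{eq:zip}
S=W[V^2]+(VW+WV)_- .
\end{equation}

\noindent\textit{Undo the gluing.} If $v$ is an interior vertex, we obtain
a disk with an unmarked boundary vertex whose angle is one full turn, and
which contributes $1$ to the word. Any such vertex can be closed up again by
gluing its two boundary half-edges. These slit disks contribute $W[u^n]$.

If $v$ is on the boundary, we obtain two disks $P_1,P_2$, with angles $k,l$
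at $v$. We name them so that the old boundary runs from $v$ around $P_2$ to
the tip, and then around $P_1$ back to $v$. Conversely, two disks with
chosen boundary vertices can be glued in this way whenever the departure
half-edge of the first is the arrival half-edge of the second. If $v$ is the
marked vertex, the contribution is $W_lW_k$. If the mark is elsewhere on
$P_1$, then summing over $P_2$ gives the word of $P_1$ with $V_k$ replaced
at $v$ by $V_{k+l}W_l$. If it is elsewhere on $P_2$, then we similarly get
the word of $P_2$ with $V_l$ replaced by $W_kV_{k+l}$. Thus
\begin{equation}\label{eq:cut}
S=W[u^n]+W^2+W[(VW+WV)_+].
\end{equation}
Equate \eqref{eq:zip} and \eqref{eq:cut}, and substitute in \eqref{eq:DW}.
\end{proof}

\subsection{The curvature}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
The matrix $\Phi=(VW+WV)_0$ is diagonal. Its $(i,i)$ entry counts polygons
arriving along $i$ and polygons departing along $i$, so it equals $F_e$ for
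the edge $e$ of $i$. Propositions~\ref{prop:plus} and~\ref{prop:minus} now
combine to give
\[
DU+U^2=u^n-\Phi .
\]
Apply $D$. Since $D(U^2)=(DU)U-U(DU)=U\Phi-\Phi U$, we find that
\[
D^2U=\Phi U-U\Phi-D\Phi .
\]
The constant term in $u$ gives $\nabla F_e=0$ for all $e$, and in particular
$dF=0$. The positive terms give $\nabla^2x=F_ex-xF_{e'}$ for each weight $x$
running from $e$ to $e'$. On the other hand, expanding the definition of
$\nabla$ gives
\[
\nabla^2x=d^2x-(d\omega_e-\omega_e^2)\,x+x\,(d\omega_{e'}-\omega_{e'}^2).
\]
Hence $d^2x=G_ex-xG_{e'}$, where $G_e=F_e+d\omega_e-\omega_e^2$. Taking
$x=1$ shows that $G_e$ does not change as we go straight through a
crossing, so it always equals its value at $\bullet$, which is $F$. The
derivations $d^2$ and $[F,\cdot\,]$ thus agree on all weights, and these
include the generators up to sign.
\end{proof}

\section{Proof of Invariance}\label{sec:inv}

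A generic Legendrian isotopy changes the projection by planar isotopies,
which have no effect on $(\alg,d)$, and by finitely many Reidemeister II
and III moves, at which the projection has a self-tangency or a triple
point \cite{Ch}. We first deal with the marked points. Throughout, primes
refer to the second of the two diagrams being compared.

Moving $\bullet$ to an edge $f$ subtracts $\omega_f$ from every $\omega_e$.
By \eqref{eq:dstr}, this is the gauge change by $-\omega_f$.

Next move $\ast$ forward through a point $\xi=s^-$, with $\bullet$
elsewhere. Let $\phi$ be the elementary automorphism $s\mapsto t^{-1}s$,
$s^*\mapsto s^*t$ from the old algebra to the new one. It is graded, since
$\theta(\xi)$ changes by $-|t|$. Apart from the short edge between $\ast$
and $\xi$, we have $\phi(\omega_e)=\omega'_e$, because $\phi$ fixes every
$m(\zeta)$ with $\zeta\neq\xi$. A boundary arc gains a factor $t$ if it
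starts at $\xi$, and a factor $t^{-1}$ if it ends there. So
$\phi\dsft=\dsft'\phi$ on all generators.

Now represent each generator by a path that does not start or end on the
short edge. In the new diagram, $s$ and $s^*$ become the paths $t^{-1}s$
and $s^*t$, consisting of a corner and a passage through $\ast$. On such
paths $\nabla=\dsft$, so $\phi\nabla=\nabla'\phi$ on every $q_j$ and $p_j$.
The generator $t$ is represented by the straight path through $\ast$ and
$\xi$, for which
$\phi(\nabla t)=\phi(t\,m(\xi))=m(\xi)\,t=\nabla't$. Therefore
$\phi d=d'\phi$.

We may now assume that $\ast$ and $\bullet$ lie away from the small closed
bigon or triangle $Q$ of a Reidemeister move. At a vertex of $Q$, call the
quadrant in $Q$ \textit{inner}, the opposite one \textit{outer}, and the
other two \textit{lateral}.

\begin{lemma}\label{lem:models}
In a polygon $P\neq Q$, each component of the preimage of $Q$ is one of the
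following:
\begin{enumerate}
\item[(i)] an outer corner;
\item[(ii)] one boundary edge, along which $P$ lies outside $Q$, with each
end either straight or a lateral corner;
\item[(iii)] a copy of $Q$ that misses $\partial P$, or meets it in one
side, or (for a triangle) meets it in two sides.
\end{enumerate}
\end{lemma}

\begin{proof}
An interior vertex over a vertex of $Q$ lies on exactly one copy of $Q$. A
boundary vertex covers one quadrant or two adjacent ones. If the inner
quadrant is among them, then the only edges there over $\partial Q$ are two
sides of one copy of $Q$, and at least one of them is in $\partial P$. If
not, there is at most one edge over $\partial Q$, and it is in $\partial P$.
Finally, a copy of $Q$ with all its sides in $\partial P$ is all of $P$.
\end{proof}

Collapsing each of these components to a point turns $P$ into a disk for the
graph $\Gamma/Q$. Conversely, at each vertex of such a disk over the new
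point, we may independently insert any of the models (i)--(iii) that covers
the same sector.

\subsection{Reidemeister III}

Here $\Gamma/Q=\Gamma'/Q'$ has a vertex of valence $6$. Index the half-edges
at the three crossings by their directions in $\Z/6$. Let $c_i$ be the
weight of the corner from $i$ to $i-1$, and $y_i$ that of the corner from
$i$ to $i-2$. These are the same for $\Gamma$ and $\Gamma'$, and
$c_{i+3}=-c_i$, $y_{i+3}=-y_i$. Number the directions so that $c_i$ is outer
for odd $i$ in $\Gamma$, as in Figure~\ref{fig:triangle}, and hence for even
$i$ in $\Gamma'$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,font=\small]
\coordinate (A) at (30:1.1);
\coordinate (B) at (150:1.1);
\coordinate (C) at (270:1.1);
\draw[thick] (A)--(B)--(C)--cycle;
\foreach \v/\i in {A/0,A/1,B/2,B/3,C/4,C/5}
 {\draw[thick] (\v)--++({60*\i}:.9);
  \path (\v)++({60*\i}:1.1) node {$\i$};}
\foreach \v/\g/\i in {A/30/1,A/210/4,B/150/3,B/330/0,C/270/5,C/90/2}
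 {\path (\v)++(\g:.5) node {$c_{\i}$};}
\foreach \v/\g/\i in {A/120/3,A/300/0,B/240/5,B/60/2,C/0/1,C/180/4}
 {\path (\v)++(\g:.35) node {$y_{\i}$};}
\end{tikzpicture}
\caption{Weights around the triangle in $\Gamma$. The heights of the three
strands may be in any order.}
\label{fig:triangle}
\end{figure}

Define $V$ at the new vertex by adding the weights of the models in each
sector. Then $V=V_1u+V_2u^2+V_3u^3$, with
\[
(V_3)_{i,i-3}=1,\quad (V_2)_{i,i-2}=y_i,\quad
(V_1)_{i,i-1}=x_i:=\begin{cases}c_i & \text{$c_i$ outer},\\
c_i+y_iy_{i+1} & \text{$c_i$ inner}.\end{cases}
\]
The product $y_iy_{i+1}$ is model (ii) with two corners. With these weights,
the matrices $W_1$ at the other vertices can be computed in $\Gamma/Q$. At
the new vertex, define $W=W_1u^{-1}+W_2u^{-2}$ using marked disks in
$\Gamma/Q$. Write $w_{ij}$ for the $(i,j)$ entry of $W_1+W_2$, and put
$U=V-W$.

\begin{lemma}\label{lem:triple}
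At the new vertex, $DV+V^2-(VW+WV)_+=u^6$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Gamma$. Put
$E=DV+U^2-u^6=\sum E_lu^l$; we must show that $E_+=0$. The relations
$y_{i+3}=-y_i$ and $x_i+x_{i+3}=y_iy_{i+1}$ give $E_l=0$ for $l\geq4$.
Apply \eqref{eq:leibniz} and \eqref{eq:local} to the paths from $0$ to $3$,
from $0$ to $4$, and from $1$ to $0$ in Figure~\ref{fig:triangle}:
\begin{align*}
(DV_3)_{03}&=-y_0c_4-c_0y_5=-y_0x_4-x_0y_5,\\
(DV_2)_{04}&=(w_{01}+w_{34}+c_0c_2)-y_0y_1c_5=w_{01}+w_{34}-x_0x_5,\\
(DV_1)_{10}&=(w_{13}+w_{12}y_2)+(w_{40}+y_1w_{50}).
\end{align*}
In the second line, $c_0c_2$ comes from $Q$ itself. In the third, each
parenthesis counts polygons with a marked lateral corner, according to
whether the other end of that edge of type (ii) is straight or a corner.
These equations say that $(E_3)_{03}$, $(E_2)_{04}$, and $(E_1)_{10}$
vanish, and the same holds after shifting all indices by $2$ or $4$.

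For the remaining entries, note that
\[
EU-UE=D(V^2)-(DV)W+W(DV)
\]
has no terms of degree $\geq4$ in $u$, because $V^2=u^6$ in those degrees.
If the top nonzero coefficient $E_l$ had $l\geq1$, it would therefore
commute with $V_3$. That is, its entries would be unchanged by shifting
indices by $3$, and so they would all vanish.
\end{proof}

Let $\phi$ send $c_i$ to $c_i+y_iy_{i+1}$ for $i=1,3,5$ and fix the other
generators. The letters $y_i,y_{i+1}$ are paired with the corners of $Q$
other than $\pm c_i$, and $Q$ has degree $-2$, so $\phi$ is graded. It is
filtered: $c_i$ and $y_iy_{i+1}$ lead from the same strand to the same
strand, so if $c_i$ jumps up, then so does $y_i$ or $y_{i+1}$. Thus $\phi$
is a product of three elementary automorphisms.

By construction $\phi(V)=V'$ at every vertex of $\Gamma/Q$, and so $\phi$
also matches the counts of marked disks. Proposition~\ref{prop:plus} and
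Lemma~\ref{lem:triple} then give $\phi(DV)=D'V'$. On straight passages this
reads $\phi(\omega_{e'}-\omega_e)=\omega'_{e'}-\omega'_e$, whence
$\phi(\omega_e)=\omega'_e$ for all edges of $\Gamma/Q$. It follows that
$\phi d=d'\phi$ on all entries of the matrices $V$, and these include the
generators up to sign. So a Reidemeister III move is a basis change.

\subsection{Reidemeister II}

We begin with the algebra. Given numbers $\lambda_j>0$, define the
\textit{order} $\nu$ of a word additively by
\[
\nu(q_j)=-\lambda_j,\qquad\nu(p_j)=1+\lambda_j,\qquad\nu(t^{\pm1})=0 .
\]
Let $\B$ be the algebra of series with only finitely many words below any
given order. It is complete with respect to $\nu$. A word of positive order
contains a $p$, and a word of large order contains many, so
$\B\subset\alg$. We write $x=O(c)$ if $x\in\B$ and all its words have order
at least $c$. A map \textit{raises order by $k$} if it sends $O(c)$ to
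$O(c+k)$ for all $c$. A graded homomorphism $\phi$ is \textit{small} if
$\phi(s)=s+O(\nu(s)+1)$ for every generator $s$. Any assignment of this form
defines a homomorphism, since $t+O(1)$ is invertible.

\begin{lemma}\label{lem:small}
The small endomorphisms of $\alg$ form a group, and each is a finite product
of elementary automorphisms.
\end{lemma}

\begin{proof}
If $\phi$ is small, then $\Id-\phi$ raises order by $1$, so
$\sum_k(\Id-\phi)^k$ converges on $\B$ and gives a small inverse. List the
generators $q_j,p_j,t$, and let $\phi_r$ agree with $\phi$ on the first $r$
of them and fix the rest. Then $\phi$ is the product of the small maps
$\phi_{r-1}^{-1}\phi_r$, each of which changes only one generator. Such a
map is elementary. Indeed, a word containing $q_j$ and no $p$ has order at
most $\nu(q_j)$, a word containing $p_j$ and no further $p$ has order at
most $\nu(p_j)$, and $O(1)\subset\F^1$.
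\end{proof}

\begin{lemma}\label{lem:cancel}
Let $(\alg,d,F)$ and $(\alg',d',F')$ be LSFT algebras, where $\alg$ is
obtained from $\alg'$ by adjoining $q_a,p_a,q_b,p_b$, and
$\lambda_a=\lambda_b$. Let $d_0$ be the derivation with $d_0q_a=q_b$ and
$d_0p_b=p_a$ that kills the other generators. Suppose that:
\begin{enumerate}
\item[(a)] $d-d_0$ raises order by $1$, and $F=O(2)$;
\item[(b)] there is a homomorphism $\rho\colon\alg\to\alg'$ that is the
identity on $\alg'$, kills $q_a,p_b,dq_a,dp_b$, and satisfies $\rho F=F'$
and $\rho ds=d's$ for the generators $s$ of $\alg'$.
\end{enumerate}
Then the two LSFT algebras are equivalent.
\end{lemma}

\begin{proof}
Let $\psi$ be the small automorphism $q_b\mapsto dq_a$, $p_a\mapsto dp_b$.
Then $\rho\psi$ is the projection $\rho_0$ that kills the four new
generators, so $\rho$ is graded and $\rho-\rho_0$ raises order by $1$. The
equation $\rho d=d'\rho$ holds on the image under $\psi$ of each generator,
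since $\rho$ kills $d^2q_a=[F,q_a]$ and $d^2p_b=[F,p_b]$. Hence it holds
everywhere. Also, $d'$ raises order by $1$ and $F'=O(2)$.

Define $H$ on words as follows. If the first new letter is $q_b$ or $p_a$,
and is preceded by the word $w$, replace it by $q_a$ or $p_b$ respectively
and multiply by $(-1)^{|w|}$. Send all other words to $0$. Then $H$
preserves order, $\rho_0H=0$, and $d_0H+Hd_0=\Id-\rho_0$. The map
$K=(\Id-\rho)H$ takes values in $\ker\rho$, and $K-H$ raises order by $1$.
Consequently
\begin{equation}\label{eq:solve}
\rho x=0,\quad x=O(c),\quad dx=O(c+1)
\quad\Longrightarrow\quad dKx=x+O(c+1).
\end{equation}

We look for a small homomorphism $\phi\colon\alg'\to\alg$ and an element
$\alpha=O(2)$ of degree $-1$, with $\rho\phi=\Id$ and $\rho\alpha=0$, for
which the errors
\[
E=d_\alpha\phi-\phi d',\qquad G=F_\alpha-\phi F'
\]
vanish. For any such pair $(\phi,\alpha)$, the map $E$ is a derivation along
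$\phi$, both errors are killed by $\rho$, and the curvature identities for
$d_\alpha$ and $d'$ give
\begin{equation}\label{eq:errors}
d_\alpha E(s)=[G,\phi s]-E(d's),\qquad d_\alpha G=-E(F').
\end{equation}

Suppose that $E$ raises order by $k$ and that $G=O(k+1)$. This holds for
$k=1$ if $\phi$ is the inclusion and $\alpha=0$. By \eqref{eq:errors}, we
have $dE(s)=O(\nu(s)+k+1)$ for each generator $s$, and $dG=O(k+2)$. Replace
\[
\phi(s)\ \text{ by }\ \phi(s)-KE(s),\qquad
\alpha\ \text{ by }\ \alpha-KG .
\]
The change in $\phi$ raises order by $k$, and the change in $\alpha$ is
$O(k+1)$. The new errors are therefore
\[
E(s)-dKE(s)+O(\nu(s)+k+1)\qquad\text{and}\qquad G-dKG+O(k+2).
\]
By \eqref{eq:solve}, they satisfy our supposition with $k+1$ in place of
$k$. The process converges, and in the limit $E=G=0$.

Extend $\phi$ to the stabilization of $\alg'$ by
\[
q_a\mapsto q_a,\qquad q_b\mapsto d_\alpha q_a,\qquad
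p_b\mapsto p_b,\qquad p_a\mapsto d_\alpha p_b .
\]
Since $d_\alpha^2=[\phi F',\cdot\,]$, this intertwines the stabilized
differential with $d_\alpha$. It is small, so it is a basis change by
Lemma~\ref{lem:small}.
\end{proof}

Now let $\Gamma'$ be obtained from $\Gamma$ by removing a bigon $Q$. The same
strand is on top at both of its crossings, so we may name them $a,b$ in such
a way that the outer corners have weights $x_a=\pm p_a$ and $x_b=\pm q_b$.
The inner corners have weights $-x_a,-x_b$, and the lateral ones are labeled
$q_a,p_b$. See Figure~\ref{fig:bigon}. We verify the two hypotheses of
Lemma~\ref{lem:cancel}.

\begin{figure}[ht]
\begin{tikzpicture}[font=\small]
\draw[thick] (-1.7,.7) parabola bend (0,-.35) (1.7,.7);
\draw[thick] (-1.7,-.7) parabola bend (0,.35) (1.7,-.7);
\node at (0,0) {$Q$};
\node at (-1.5,0) {$x_a$}; \node at (1.5,0) {$x_b$};
\begin{scope}[xshift=5.2cm]
\draw[thick] (-1.7,.7) parabola bend (0,.3) (1.7,.7);
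\draw[thick] (-1.7,-.7) parabola bend (0,-.3) (1.7,-.7);
\draw[dashed] (0,-.3)--(0,.3);
\node at (.25,0) {$N$};
\node at (-1.3,0) {side $a$}; \node at (1.3,0) {side $b$};
\end{scope}
\end{tikzpicture}
\caption{The bigon in $\Gamma$ and the arc $N$ in $\Gamma'$.}
\label{fig:bigon}
\end{figure}

\smallskip
\noindent\textit{Hypothesis} (a). At the moment of tangency, let $\ell_j>0$
be the height difference at crossing $j$, so that $\ell_a=\ell_b$, and let
$A$ be the least area of a bounded face. Put $\lambda_j=\ell_j/A$. By
Lemma~\ref{lem:basic}(2), the product of all the weights of a polygon has
order equal to its limiting area divided by $A$, plus its number of $p$
corners. This is at least $2$ for every polygon except $Q$. Hence $F=O(2)$.
As $\nu(s)+\nu(s^*)=1$, these polygons contribute $O(\nu(s)+1)$ to $ds$, and
so does $\dstr$. The sums lie in $\B$ because a bound on order bounds area.
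Finally, $Q$ contributes $\pm q_b$ to $dq_a$ and $\pm p_a$ to $dp_b$. After
negating $q_a$ or $p_b$ if necessary, we have (a).

\smallskip
\noindent\textit{Hypothesis} (b). Join the two strands of $\Gamma'$ by a
short arc $N$, and consider immersed disks with convex corners and boundary
on $\Gamma'\cup N$. Call one a \textit{half-polygon} if its boundary runs
along $N$ exactly once; its word is the product of the weights along the
rest of the boundary. Let $M_a$ and $M_b$ be the sums of the words of the
half-polygons that adjoin this copy of $N$ from side $a$ and from side $b$.
In the limit of tangency, $N$ becomes a jump of $z$, upward for side $a$ and
downward for side $b$. The area formula then shows that both sums converge
and that $M_b\in\F^1$. Define $\rho$ to be the identity on $\alg'$ and
\[
\rho(q_a)=\rho(p_b)=0,\qquad\rho(x_a)=M_b,\qquad\rho(x_b)=M_a .
\]

A \textit{neck} of a disk is a lift of $N$ that crosses the interior and has
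both ends on the boundary. Disks without necks correspond to polygons
$P\neq Q$ of $\Gamma$ without lateral corners. Indeed,
$(\Gamma'\cup N)/N=\Gamma/Q$, and the models of Lemma~\ref{lem:models} match
sector by sector:
\begin{center}
\begin{tabular}{l|l}
in $\Gamma$ & in $\Gamma'\cup N$\\ \hline
an outer corner & a copy of $N$ in the boundary\\
an edge (ii), straight at both ends & a lift of $N$ with one end on the boundary\\
$Q$ with one side on the boundary & an end of $N$ alone\\
$Q$ in the interior & a lift of $N$ in the interior
\end{tabular}
\end{center}
Only the first row contributes a letter.

Take a polygon of $\Gamma'$ with a marked corner or edge, or a half-polygon,
marked along $N$. Its necks are disjoint. Cut along those that are not
separated from the mark by another neck. The marked piece has no necks, and
each other piece is a half-polygon, attached from the opposite side of $N$.
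Conversely, arbitrary half-polygons can be attached in this way along the
unmarked copies of $N$ in the boundary of a marked disk without necks. On
words, this operation is exactly the substitution $\rho$. Therefore
$\rho F=F'$ and $\rho\dsft s=\dsft's$ for the generators of $\alg'$, and
\[
\rho(w_a)=M_a,\qquad\rho(w_b)=M_b,
\]
where $w_a,w_b$ are the sums of $w(P,v)$ over polygons of $\Gamma$ with a
marked outer corner at $a$ and at $b$.

The only polygon with an inner corner is $Q$, so \eqref{eq:local} gives
\[
\dsft q_a=\pm(w_a-x_b),\qquad\dsft p_b=\pm(w_b-x_a),
\]
and $\rho$ kills both. It also kills $\dstr q_a$ and $\dstr p_b$, by
\eqref{eq:dstr}. Lastly, it kills $m(\xi)$ at the two new crossings, so
$\rho(\omega_e)=\omega'_e$ and $\rho\dstr s=\dstr's$ for the generators of
$\alg'$. This proves (b), and Lemma~\ref{lem:cancel} completes the proof of
Theorem~\ref{thm:inv}.\qed

\begin{remark}
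On a stabilization, the identity $dH+Hd=\Id-\rho_0$ holds for the full
differential: the terms in which $d$ acts before or after the first new
letter cancel in pairs, and $H$ kills the terms coming from $[F,q_a]$ and
$[F,p_b]$ at that letter. So equivalent LSFT algebras are homotopy
equivalent as filtered curved dg-algebras, and we also recover that form of
Ng's invariance statement.
\end{remark}

\end{document}
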